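\documentclass[a4paper, 11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{corollary}[lemma]{{\sc Corollary}}
\newtheorem{proposition}[lemma]{{\sc Proposition}}
\newtheorem{theorem}[lemma]{{\sc Theorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{{\sc Definition}}
\newtheorem{example}[lemma]{{\sc Example}}
\numberwithin{equation}{section}

\def\BK{{\mathbb{K}}}
\def\BZ{{\mathbb{Z}}}
\def\CF{{\mathcal F}}
\def\CT{{\mathcal T}}
\def\Gp{{\mathfrak p}}
\def\Gs{{\mathfrak s}}
\def\ds{{\dot s}}
\def\Fr{{\rm Fr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Im}

\begin{document}
\title[Quantized coordinate algebras at roots of unity]
{Irreducible modules over quantized coordinate algebras at arbitrary roots of unity}
\author{Claude}
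\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G42, 17B37}
\begin{abstract}
De Concini and Procesi determined the irreducible modules over the quantized coordinate algebra of a simple algebraic group at a complex root of unity of good odd order.
We solve this problem for every root of unity, over an algebraically closed field of any characteristic.
Up to tensoring with one-dimensional modules, the irreducible modules correspond to certain double cosets in Lusztig's dual group.
We obtain closed formulas for their dimensions and stabilizers.
The dimension is constant on all double Bruhat cells exactly when the order is odd.
The proof builds each module by rank one operations, one of which uses the operators of Kuniba, Okado and Yamada.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Let $G$ be a simply-connected simple algebraic group over an algebraically closed field $\BK$, with maximal torus $H$, Weyl group $W$, weight lattice $P$ and root lattice $Q$.
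Its quantized coordinate algebra $A=\BK_\zeta[G]$ is defined for every $\zeta\in\BK^\times$.
The subject of this paper is the classification of irreducible $A$-modules when $\zeta$ is a root of unity.

For a positive real parameter different from $1$, Soibelman \cite{S} obtained the irreducible unitarizable modules as tensor products of Fock modules for $SL_2$.
Kuniba, Okado and Yamada \cite{KOY} related these tensor products to PBW-bases.
They also conjectured that certain ratios of matrix coefficients act on them as multiplication by Chevalley generators.
Tanisaki \cite{T} proved this by realizing the modules as induced modules.
He remarks that his arguments survive at most roots of unity, with the exception of irreducibility.

At roots of unity the basic results are due to De Concini, Lyubashenko and Procesi \cite{DL}, \cite{DP} (see \cite[Section 2]{BG} for a summary).
Suppose that $\BK=\mathbb{C}$ and that the order $n$ of $\zeta$ is odd and prime to the bad primes.
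Then $\BK[G]$ is a central subalgebra of $A$.
The irreducible modules over a point of the double Bruhat cell $B^+uB^+\cap B^-wB^-$ differ only by one-dimensional modules, and their dimension is
\begin{equation}\label{eq:DP}
n^{(|u|+|w|+{\rm rank}(u-w))/2},
\end{equation}
where $|u|$ denotes the length of $u$.
The constancy along cells comes from the Poisson structure of $G$.
For other orders and in positive characteristic, the results known to us concern small rank or modules in general position.
They include the degree of quantum matrices \cite{JZ}, \cite{Ha}, modules of maximal dimension over quotients of quantum nilpotent algebras \cite{LLR}, and modules lying over cluster tori \cite{HLY}.
The description of Azumaya loci in \cite{MNTY} assumes odd order.

Here we impose no condition on $\BK$ or on $n$.
For a root $\alpha$ let $\ell_\alpha$ be the order of $\zeta^{(\alpha,\alpha)}$, and let $G^*$ be the simply-connected group with roots $\ell_\alpha\alpha$.
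Its root system is that of $G$ or that of the Langlands dual of $G$.
We will establish a bijection
\[
H\backslash\{\text{irreducible $A$-modules}\}\cong H^*\backslash G^*/\Sigma,
\]
where $H$ acts by tensoring with one-dimensional modules, $H^*$ is the maximal torus of $G^*$, and $\Sigma$ is an explicit finite subgroup of $H^*$.
Define $\kappa:Q\to H$ by $\kappa(\gamma)(\lambda)=\zeta^{(\gamma,\lambda)}$.
If $M$ corresponds to a point $g$ of the double Bruhat cell of $G^*$ indexed by $(u,w)$, then its stabilizer in $H$ and its dimension are given by
\begin{equation}\label{eq:intro}
S_g=\kappa\bigl(Q_g+(1-uw^{-1})P_g\bigr),\qquad
(\dim M)^2=\ell_u\,\ell_w\,|\kappa(Q_g)|\,|S_g|
\end{equation}
(Theorem \ref{thm:main}).
Here $\ell_w$ is the product of the $\ell_\alpha$ over the inversions of $w$, the lattice $Q_g$ is the character group of $H^*/(H^*\cap gH^*g^{-1})$, and $P_g$ is a lattice between $P$ and $\frac12P$ determined by $Q_g$.
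For odd $n$ the group $\kappa(Q_g)$ is trivial.
For even $n$ the dimension drops at points with large torus stabilizer, so that no formula depending only on $(u,w)$ is possible.

For this reason we do not move along symplectic leaves.
We reach each point of $G^*$ from $H^*$ by a sequence of rank one operations, in the manner of Deodhar \cite{D}, and lift each operation to modules.
Multiplication by a root subgroup lifts to an Ore extension.
A reflection which lengthens both $u$ and $w$ lifts to the tensor product with a truncated Fock module.
The remaining case is a reflection which lengthens one of $u$, $w$ and shortens the other.
There the tensor product is too large, and we cut out the irreducible module by means of the ratios of matrix coefficients considered in \cite{KOY}, \cite{T}.
In the end \eqref{eq:intro} becomes a computation in a quantum torus.

\subsection{}
Tensor products are taken over $\BK$.
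The comultiplication, counit and antipode of a Hopf algebra are written $\Delta$, $\varepsilon$, $S$, and we write $\Delta(\varphi)=\sum\varphi_{(0)}\otimes\varphi_{(1)}$.

By a quantum torus we mean a twisted group algebra of a lattice in which all commutators of monomials are roots of unity.
We use the following standard facts.
The center is spanned by monomials, and irreducible modules correspond bijectively to its characters.
They have a common dimension, called the degree.
Its square is the number of automorphisms given by conjugation with monomials.
An automorphism which rescales the monomials is of this form if and only if it fixes the center.

\section{Quantized enveloping algebras}
\subsection{}
Let $\alpha_i$ $(i\in I)$ be the simple roots, $s_i$ the simple reflections, $P^+$ the set of dominant weights, and $Q^+=\sum\BZ_{\geqq0}\alpha_i$.
The invariant form is normalized so that short roots have square length $2$.
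We identify $H$ with $\Hom(P,\BK^\times)$.

Fix $\zeta\in\BK^\times$ of finite order $n$, and let $\ell$ be the order of $\zeta^2$.
We also fix a root of $\zeta$, so that $\zeta^{(\lambda,\mu)}$ is defined for $\lambda,\mu\in P$.
For a root $\alpha$ set
\[
\zeta_\alpha=\zeta^{(\alpha,\alpha)/2},\qquad
\ell_\alpha=(\text{order of }\zeta_\alpha^2),\qquad
\alpha^*=\ell_\alpha\alpha .
\]
We abbreviate $\zeta_{\alpha_i}$, $\ell_{\alpha_i}$ to $\zeta_i$, $\ell_i$.
For a reduced expression $w=s_{i_1}\cdots s_{i_m}$ we have $\ell_w=\ell_{i_1}\cdots\ell_{i_m}$.

Let $\dot U$ be Lusztig's modified quantized enveloping algebra with divided powers, specialized to $\BK$ by $q\mapsto\zeta$ (see \cite{Lbook}).
Let $U^+$ and $U^-$ be the algebras generated by the $e_i^{(m)}$ and by the $f_i^{(m)}$ respectively.
All $\dot U$-modules are assumed to be finite-dimensional and to be the sum of their weight spaces.
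Tensor products are formed using
\begin{equation}\label{eq:coprod}
\Delta(e_i^{(m)})=\sum_{a+b=m}\zeta_i^{ab}e_i^{(a)}k_i^b\otimes e_i^{(b)},\quad
\Delta(f_i^{(m)})=\sum_{a+b=m}\zeta_i^{ab}f_i^{(a)}\otimes f_i^{(b)}k_i^{-a},
\end{equation}
where $k_i$ acts on the weight $\lambda$ by $\zeta^{(\alpha_i,\lambda)}$.

The involution which exchanges $e_i^{(m)}$ with $f_i^{(m)}$ and negates weights reverses the comultiplication.
Accordingly, each statement below about highest weight modules has a \emph{mirror} statement about lowest weight modules, with the same proof.

\subsection{}\label{subsec:Weyl}
For $\lambda\in P^+$ let $V(\lambda)$ be the Weyl module with highest weight vector $v_\lambda$, and let $V(-\lambda)$ be the one with lowest weight vector $v_{-\lambda}$.
A highest weight vector of weight $\lambda$ in a $\dot U$-module is the image of $v_\lambda$ under a homomorphism.
Any weight vector is the image of $v_{-\mu}\otimes v_\lambda\in V(-\mu)\otimes V(\lambda)$ for some $\lambda,\mu\in P^+$ (see \cite[31.2]{Lbook}).
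For fixed $\gamma\in Q^+$ the map $U^-_{-\gamma}\to V(\lambda)_{\lambda-\gamma}$ is bijective if $\lambda$ is \emph{large}, that is, if all $(\lambda,\alpha_i^\vee)$ are sufficiently large.

For $u\in W$ let $v_{u\lambda}$ be the extremal vector of weight $u\lambda$, and set $V_u(\lambda)=U^+v_{u\lambda}$.
Assume $s_iu>u$, and set $m=(u\lambda,\alpha_i^\vee)$.
Then $u\lambda+j\alpha_i$ is not a weight of $V(\lambda)$ for $j>0$, and
\begin{equation}\label{eq:Dem}
v_{s_iu\lambda}=f_i^{(m)}v_{u\lambda},\qquad
V_{s_iu}(\lambda)=\sum_{j\geqq0}f_i^{(j)}V_u(\lambda).
\end{equation}
For large $\lambda$ we also have
\begin{equation}\label{eq:nonzero}
f_iv_{u\lambda}\ne0,\qquad e_iv_{s_iu\lambda}=f_i^{(m-1)}v_{u\lambda}\ne0 .
\end{equation}
Indeed, up to non-zero scalars the braid group action carries both vectors to $yv_\lambda$, where $y\in U^-$ is a root vector of weight $-u^{-1}\alpha_i$.

\subsection{}\label{subsec:PBW}
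A reduced expression of the longest element $w_0$ gives an ordering of the positive roots $\beta$ and root vectors $e_\beta^{(m)}$, $f_\beta^{(m)}$.
The ordered products $\prod_\beta f_\beta^{(m_\beta)}$ form the PBW-basis of $U^-$.
The graded dual $(U^-)^\bigstar$ is an algebra, whose product is dual to \eqref{eq:coprod} with the factors $k_i^{-a}$ on the right erased.
Let $\xi_\beta$ be the element dual to $f_\beta$ with respect to the PBW-basis.
Then the ordered products $\prod_\beta\xi_\beta^{m_\beta}$ are, up to non-zero scalars, the basis dual to the PBW-basis.
This is the orthogonality of PBW-bases for the Drinfeld pairing (see \cite[38.2.3]{Lbook}, \cite[Chapter 8]{Jan}).

For $\dot U$-modules $V$, $V'$ we have an isomorphism
\begin{equation}\label{eq:R}
V\otimes V'\to V'\otimes V,\qquad
v\otimes v'\mapsto\zeta^{-(\mu,\mu')}\Theta(v'\otimes v)
\quad(v\in V_\mu,\ v'\in V'_{\mu'})
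\end{equation}
(see \cite[32.1.5]{Lbook}, \cite[8.30]{Jan}).
Here $\Theta=\sum_{\gamma\in Q^+}\Theta_\gamma$ with $\Theta_\gamma\in U^-_{-\gamma}\otimes U^+_\gamma$, and
\[
\Theta_0=1\otimes1,\qquad \Theta_{\alpha_i}=-(\zeta_i-\zeta_i^{-1})f_i\otimes e_i .
\]
The element $\Theta$ is an ordered product, over the positive roots, of linear combinations of the $f_\beta^{(m)}\otimes e_\beta^{(m)}$.
The coefficients are divisible by $\prod_{j=1}^m(\zeta_\beta^j-\zeta_\beta^{-j})$, so only $m<\ell_\beta$ occurs.

\section{Quantized coordinate algebras}
\subsection{}
The Hopf algebra $A$ is the span in $\dot U^*$ of the matrix coefficients $\Phi_{\xi\otimes v}:x\mapsto\xi(xv)$ of $\dot U$-modules.
It is the specialization of Lusztig's integral form, and it is finitely generated (see \cite{L2}).
We set $(y\varphi)(x)=\varphi(xy)$ and $(\varphi y)(x)=\varphi(yx)$.
A functional $\xi$ is said to have weight $\lambda$ if it is supported on the weight space of weight $\lambda$.
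If moreover $v$ has weight $\mu$, we give $\Phi_{\xi\otimes v}$ the degree $(\lambda,\mu)$.
Thus
\[
A=\bigoplus_{\lambda-\mu\in Q}A_{\lambda,\mu}.
\]
The word homogeneous refers to this grading, and $\lambda$ is called the left degree.

We have a surjection $A\to\BK[P]$ sending $\varphi\in A_{\lambda,\mu}$ to $\varepsilon(\varphi)e^\lambda$.
Hence each $h\in H$ gives a one-dimensional $A$-module $\BK_h$.
On $\BK_h\otimes M\otimes\BK_{h'}$ the element $\varphi\in A_{\lambda,\mu}$ acts as $h(\lambda)h'(\mu)\varphi$.
We call this module a \emph{twist} of $M$, and a \emph{left twist} if $h'=1$.

For $\lambda\in P^+$ and $\xi\in V(\lambda)^*$ set $\Phi^\lambda_\xi=\Phi_{\xi\otimes v_\lambda}$.
When $\xi$ has weight $u\lambda$ and $\xi(v_{u\lambda})=1$ we denote it by $\sigma^u_\lambda$.
Write $\Theta_\gamma=\sum_jy_{\gamma,j}\otimes x_{\gamma,j}$.
If $\xi$ has weight $\nu$ and $\varphi\in A_{\lambda',\mu'}$, then \eqref{eq:R} gives
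\begin{equation}\label{eq:comm}
\zeta^{-(\lambda,\mu')}\varphi\,\Phi^\lambda_\xi
=\sum_{\gamma,j}\zeta^{-(\nu-\gamma,\lambda'+\gamma)}\,
\Phi^\lambda_{\xi x_{\gamma,j}}\,(\varphi y_{\gamma,j}).
\end{equation}
Note that $\xi x_{\gamma,j}$ has weight $\nu-\gamma$.

We will often use the following remark.
If an operator on an irreducible $A$-module commutes with each homogeneous element up to a non-zero scalar, then it is zero or invertible, because its kernel and image are submodules.

\subsection{}
For $i\in I$ let $A[t^{\pm1}]$ be the Ore extension defined by
\[
t\varphi=\zeta^{-(\alpha_i,\lambda)}\varphi t\qquad(\varphi\in A_{\lambda,\mu}).
\]
By \eqref{eq:coprod} we have algebra homomorphisms $\psi_i^\pm:A\to A[t^{\pm1}]$ given by
\[
\psi_i^+(\varphi)=\sum_{m\geqq0}\zeta_i^{-m(m-1)/2}\,t^m(\varphi e_i^{(m)}),\quad
\psi_i^-(\varphi)=\sum_{m\geqq0}\zeta_i^{-m(m-1)/2}\,(\varphi f_i^{(m)})t^m.
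\]
They are single steps of Feigin's homomorphism (cf.\ \cite{J2}).
The map $\psi_i^\pm$ preserves the left degree if $t$ is given the degree $\pm\alpha_i$.
For an $A[t^{\pm1}]$-module $N$ we denote by $N^\pm$ its pull-back along $\psi_i^\pm$.

\begin{lemma}
Every irreducible $A$-module is finite-dimensional.
\end{lemma}
\begin{proof}
Let $w_0=s_{i_1}\cdots s_{i_p}$ be reduced.
By \eqref{eq:Dem} the products $f_{i_1}^{(m_1)}\cdots f_{i_p}^{(m_p)}$ span $U^-$, and similarly for $U^+$.
Compose the comultiplication $A\to A^{\otimes2p}$ with
$\psi^-_{i_1}\otimes\cdots\otimes\psi^-_{i_p}\otimes\psi^+_{i_1}\otimes\cdots\otimes\psi^+_{i_p}$
and with the projections $A[t^{\pm1}]\to\BK[P][t^{\pm1}]$.
Up to units, the coefficients of the image of $\varphi$ are the values of $\varphi$ on a spanning set of $\dot U$.
So $A$ embeds in a quantum torus.
It is therefore a finitely generated algebra with a polynomial identity, and \cite[13.10.3]{MR} applies.
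\end{proof}

From now on all modules are finite-dimensional.

\subsection{}
The next notion is modeled on Joseph's stratification for generic parameter \cite{J}.

\begin{definition}
An $A$-module has \emph{upper type} $u$ if, for all $\lambda\in P^+$, the element $\sigma^u_\lambda$ acts invertibly and $\Phi^\lambda_\xi$ acts by zero whenever $\xi$ vanishes on $V_u(\lambda)$.
\emph{Lower type} is the mirror notion.
\end{definition}

These properties pass to twists, direct sums and subquotients.

\begin{lemma}\label{lem:Ore}
Let $N$ be an $A[t^{\pm1}]$-module whose restriction to $A$ has upper type $u$.
\begin{itemize}
\item[(i)] $N^+$ has upper type $u$.
\item[(ii)] If $s_iu>u$, then $N^-$ has upper type $s_iu$, and $\psi^-_i(A)$ has the same image in $\End(N)$ as $A[t^{\pm1}]$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) holds because $V_u(\lambda)$ is $U^+$-stable with lowest weight $u\lambda$.

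In (ii) the required vanishing follows from \eqref{eq:Dem}.
Let $\xi$ have weight $u\lambda-j\alpha_i$.
Then $\Phi^\lambda_\xi f_i^{(m)}$ acts by zero on $N$ for $m<j$, and is zero for $m>j$.
So $\psi_i^-(\Phi^\lambda_\xi)$ acts as
\[
\zeta_i^{-j(j-1)/2}\,\xi(f_i^{(j)}v_{u\lambda})\,\sigma^u_\lambda t^j .
\]
Taking $j=(u\lambda,\alpha_i^\vee)$ we see that $\sigma^{s_iu}_\lambda$ is invertible on $N^-$.
Taking $j=0,1$ and $\lambda$ large, we see from \eqref{eq:nonzero} that the image of $\psi_i^-(A)$ contains $t^{\pm1}$.
It then contains the operator $\varphi$ for every $\varphi\in A$, by induction on the largest $m$ with $\varphi f_i^{(m)}\ne0$.
\end{proof}

\section{The Frobenius subalgebra}
\subsection{}
Set
\[
P^*=\{\lambda\in P\mid(\lambda,\alpha_i^\vee)\in\ell_i\BZ\ (i\in I)\},\qquad
Q^*=\sum_{i\in I}\BZ\alpha_i^*,\qquad Q^0=\Ker\kappa .
\]
The $\alpha^*$ form a root system with Weyl group $W$, weight lattice $P^*$ and root lattice $Q^*$ (see \cite[2.2.4]{Lbook}).
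For a root $\beta$ we have $m\beta\in Q^*$ if and only if $\ell_\beta$ divides $m$.
The lattice $Q^0$ is spanned by the $n_i\alpha_i$, where $n_i$ is the order of $\zeta_i$.
Hence $2Q^*\subset Q^0\subset Q^*$.

Let $G^*$ be the corresponding simply-connected group over $\BK$, with maximal torus $H^*=\Hom(P^*,\BK^\times)$.
From now on $B^\pm$ denote its Borel subgroups, and $x_i^\pm(\tau)$ its simple root subgroups.
Its Chevalley generators, Weyl modules and extremal vectors are marked with a bar.
We set
\[
G^*_{u,w}=B^+uB^+\cap B^-wB^-,\qquad
\Sigma=\{h\in H^*\mid h(Q^0)=1\}.
\]

Lusztig's Frobenius homomorphism maps $\dot U$ onto the modified algebra of the root datum of $G^*$ with parameters $\epsilon_i=\zeta_i^{\ell_i^2}=\pm1$.
It sends $e_i^{(m)}1_\lambda$ to $e_i^{(m/\ell_i)}1_\lambda$ if $\ell_i\mid m$ and $\lambda\in P^*$, and to zero otherwise, and likewise for $f_i$.
This is \cite[35.1.9]{Lbook}.
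The restrictions on small $\ell$ made there are unnecessary in finite type by \cite{Kan} (see \cite[Section 3]{Mc}).
The target becomes the classical algebra after a rescaling of generators \cite[33.2.3]{Lbook}.
We need such a rescaling explicitly; compare the toral twisting in \cite{N}.

Order $I$, and choose a bicharacter $\eta:Q^*\times P^*\to\BK^\times$ of $2$-power order such that $\eta(\alpha_i^*,\alpha_j^*)$ is $\zeta^{(\alpha_i^*,\alpha_j^*)}$ for $i<j$ and $1$ for $i\geqq j$.
Set $\eta'(\gamma,\lambda)=\zeta^{(\gamma,\lambda)}\eta(\gamma,\lambda)^{-1}$.
Then
\begin{equation}\label{eq:eta}
\eta(\gamma,\gamma')\,\eta'(\gamma',\gamma)=1\qquad(\gamma,\gamma'\in Q^*).
\end{equation}
A $G^*$-module $V$ becomes a $\dot U$-module $V^\Fr$ by
\begin{align*}
e_i^{(m\ell_i)}v&=\epsilon_i^{m(m-1)/2}\eta(\alpha_i^*,\lambda)^m\,\bar e_i^{(m)}v,\\
f_i^{(m\ell_i)}v&=\epsilon_i^{m(m+1)/2}\eta'(\alpha_i^*,\lambda)^m\,\bar f_i^{(m)}v
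\qquad(v\in V_\lambda),
\end{align*}
the other divided powers acting by zero.
These formulas preserve the forms over cyclotomic integers, so identities among them may be checked in characteristic zero with $m=1$.
There the commutator and Serre relations with parameters $\epsilon_i$ follow from \eqref{eq:eta}, $\eta(\alpha_i^*,\alpha_i^*)=1$, $[r]_{\epsilon_i}=\epsilon_i^{r-1}r$ and $\zeta^{(\alpha_i^*,\lambda)}=\epsilon_i^{(\lambda,\alpha_i^\vee)/\ell_i}$.

Let $Z\subset A$ be the span of the matrix coefficients of the modules $V^\Fr$.
We identify it with $\BK[G^*]$ as a graded coalgebra.
Thus $z(g)$ is defined for $z\in Z$, $g\in G^*$.

\begin{lemma}\label{lem:Z}
\begin{itemize}
\item[(i)] $Z$ is a subalgebra.
The product of elements of degrees $x=(\lambda,\mu)$ and $x'=(\lambda',\mu')$ is their product in $\BK[G^*]$ multiplied by
\[
\Omega(x,x')=\eta(\lambda-\mu,\lambda')^{-1}\eta'(\lambda'-\mu',\mu).
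\]
\item[(ii)] For $z\in Z_{\lambda,\mu}$, $\varphi\in A_{\lambda',\mu'}$ we have $z\varphi=\zeta^{(\lambda,\lambda')-(\mu,\mu')}\varphi z$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By \eqref{eq:eta} there is a function $\pi:P^*\times P^*\to\BK^\times$ such that, for $\gamma\in Q^*$,
\[
\pi(\lambda+\gamma,\lambda')=\eta(\gamma,\lambda')^{-1}\pi(\lambda,\lambda'),\qquad
\pi(\lambda,\lambda'+\gamma)=\eta'(\gamma,\lambda)\pi(\lambda,\lambda').
\]
By \eqref{eq:coprod} these conditions say that multiplication by $\pi(\lambda,\lambda')$ on $V_\lambda\otimes V'_{\lambda'}$ is an isomorphism $(V\otimes V')^\Fr\to V^\Fr\otimes V'^{\Fr}$.
Now use $\pi(\lambda,\lambda')/\pi(\mu,\mu')=\Omega(x,x')$.

(ii) The action on $V^\Fr$ changes weights only by elements of $Q^*$.
Hence $e_\beta^{(m)}$ acts by zero for $0<m<\ell_\beta$, and $\Theta$ is the identity on $V'\otimes V^\Fr$ for every $\dot U$-module $V'$.
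So (ii) follows from \eqref{eq:R}.
\end{proof}

\subsection{}
Set $Z^0=\bigoplus_{\mu\in Q^0}Z_{0,\mu}$.
By Lemma \ref{lem:Z} it is central in $A$.
Since $\eta(Q^0,Q^*)=1$, it coincides as an algebra with the invariants in $\BK[G^*]$ of $H^*$ acting on the left and $\Sigma$ acting on the right.
All orbits of this action are closed, so the characters of $Z^0$ correspond to $H^*\backslash G^*/\Sigma$.

We say that an irreducible $A$-module \emph{lies over} $g\in G^*$ if each $z\in Z^0$ acts by $z(g)$.
Its twists then lie over the points of $H^*gH^*$, and every such point occurs.

\begin{lemma}\label{lem:support}
Let $z\in Z$ be homogeneous and $g\in G^*$.
\begin{itemize}
\item[(i)] If $z(g)\ne0$, there is a homogeneous $z'\in Z$ with $z'(g)\neq0$ and $zz'\in Z^0$.
\item[(ii)] On an irreducible module over $g$ the element $z$ acts invertibly if $z(g)\ne0$, and by zero otherwise.
\end{itemize}
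\end{lemma}
\begin{proof}
(i) The orbit $H^*g$ is closed and isomorphic to $H^*$.
So there is a homogeneous $z''$ with $z''(g)\ne0$ whose left degree is opposite to that of $z$.
By $2Q^*\subset Q^0$ we can take $z'=z''zz''$.

(ii) By Lemma \ref{lem:Z} the operator $z$ is zero or invertible.
By (i) it is invertible if $z(g)\ne0$.
Conversely, assume that it is invertible.
Let $\Gp$ be the span of the homogeneous elements of $Z$ acting by zero.
It is an ideal of $\BK[G^*]$ containing no power of $z$, so it has a zero $g'$ with $z(g')\ne0$.
Applying (i) at $g'$ we obtain $zz'\in Z^0\setminus\Gp$.
This element acts by the scalar $(zz')(g)$, and hence $z(g)\ne0$.
\end{proof}

The homogeneous elements vanishing at $g$ span the ideal $\Gp_g$ of the orbit $H^*gH^*$, and so they determine this orbit.
Let $Z_g$ be obtained from $Z/\Gp_g$ by inverting the non-zero homogeneous elements.
It is a quantum torus on a lattice $L_g\subset P\times P$, with a basis $z_x$ $(x\in L_g)$ satisfying
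\[
z_x(g)=1,\qquad z_xz_{x'}=\Omega(x,x')z_{x+x'} .
\]
It acts on every irreducible $A$-module over $g$.

\subsection{}
\begin{lemma}\label{lem:unit}
An irreducible module $M$ over $1\in G^*$ is isomorphic to some $\BK_h$.
\end{lemma}
\begin{proof}
We regard $V(\lambda)^*$ as a subspace of $(U^-)^\bigstar$.
For homogeneous $\xi,\xi'$ we have
\begin{equation}\label{eq:prod}
\Phi^\lambda_\xi\,\Phi^{\lambda'}_{\xi'}\in\BK^\times\Phi^{\lambda+\lambda'}_{\xi\xi'} .
\end{equation}
For dominant $\lambda\in P^*$ there is a surjection $V(\lambda)\to\bar V(\lambda)^\Fr$, and so $\sigma^1_\lambda\in Z$.
Since $\ell P\subset P^*$, all $\sigma^1_\lambda$ $(\lambda\in P^+)$ are invertible on $M$.
By \eqref{eq:prod} the condition $\Phi^\lambda_\xi M=0$ is therefore independent of $\lambda$, and the homogeneous $\xi$ satisfying it span an ideal $J$ of $(U^-)^\bigstar$.

Let $\beta$ be a positive root and let $\lambda\in P^*$ be large.
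The surjection $U^-_{-\beta^*}\to\bar V(\lambda)_{\lambda-\beta^*}$ kills each PBW-monomial in which some exponent $m_{\beta'}$ is not divisible by $\ell_{\beta'}$.
The number of the remaining monomials is the dimension of the target.
So the former monomials span the kernel, and $\xi=\xi_\beta^{\ell_\beta}$ vanishes on it.
Thus $\Phi^\lambda_\xi$ belongs to $Z$ and vanishes at $1$, which gives $\xi\in J$.
By \ref{subsec:PBW} the ideal $J$ has finite codimension.

Take $\xi\in(U^-_{-\gamma})^*\setminus J$ with $\gamma$ of maximal height.
On $M$ only the leading term of \eqref{eq:comm} survives, so $\Phi^\lambda_\xi$ is invertible.
Hence $\xi^2\notin J$, and this forces $\gamma=0$.
Together with the mirror statement this shows that a matrix coefficient $\varphi$ of the vector $v_{-\mu}\otimes v_\lambda$ acts by zero if $\varepsilon(\varphi)=0$.
By \ref{subsec:Weyl} every homogeneous element of $A$ is such a coefficient.
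So the action factors through $\BK[P]$.
\end{proof}

\begin{lemma}\label{lem:unique}
If $M$ and $N$ are irreducible modules over $g$, then $M\cong\BK_h\otimes N\otimes\BK_{h'}$ for some $h,h'\in H$ with $h'(Q^0)=1$.
\end{lemma}
\begin{proof}
Take an irreducible $Z_g$-quotient of $M$ and an irreducible $Z_g$-submodule of $N$.
For $x\in L_g\cap(0\times Q^0)$ the element $z_x$ is a ratio of elements of $Z^0$ by Lemma \ref{lem:support}(i).
So the two central characters differ by a character which extends to $(P\times P)/(0\times Q^0)$.
After twisting $N$ by this extension we have a non-zero $Z$-linear map $M\to N$.

Let $A$ act on $\Hom(M,N)$ by $\varphi\cdot F=\sum\varphi_{(0)}FS(\varphi_{(1)})$.
Consider the subspace killed by all homogeneous $z\in Z$ with $\varepsilon(z)=0$.
It contains the $Z$-linear maps, and it is an $A$-submodule by Lemma \ref{lem:Z}(ii).
An irreducible submodule of it lies over $1$, so it is some $\BK_h$.
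This gives a non-zero homomorphism $\BK_h\otimes M\to N$.
\end{proof}

\subsection{}
\begin{lemma}\label{lem:move}
Let $M$ be irreducible over $g$.
Fix $i\in I$, $\tau\in\BK^\times$ and a sign.
There is an $A[t^{\pm1}]$-module $N$, whose restriction to $A$ is a direct sum of twists of $M$, such that $N^\pm$ has a composition factor over $x_i^\pm(\tau)g$.
\end{lemma}
\begin{proof}
Say that an $A$-module \emph{covers} $g$ if every $z\in Z$ annihilating it vanishes at $g$.
Restricting to $Z^0$, we see that such a module has a composition factor over $g$.
Since $Z=\BK[G^*]$ as a coalgebra, the tensor product of modules covering $g'$ and $g$ covers $g'g$.

We claim that some finite direct sum $M'$ of twists of $M$ covers $g$.
Let $r$ be the order of $\Omega$, which is invertible in $\BK$.
Evaluation at $g$ vanishes on the ideal of $Z_g$ generated by the central elements $z_x-1$ $(x\in rL_g)$.
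The quotient is a twisted group algebra of $L_g/rL_g$, hence semisimple.
Each of its irreducible modules occurs in a twist of $M$.
The claim follows.

Let $C$ be an irreducible module over the quotient $\BK[P][t^{\pm1}]$ of $A[t^{\pm1}]$.
Its restriction to $A$ is a direct sum of modules $\BK_h$.
By Lemma \ref{lem:Ore}(ii) and its mirror, $C^\pm$ is irreducible.
By the definition of $\psi_i^\pm$, a homogeneous $z\in Z$ kills $C^\pm$ exactly when $z(x_i^\pm(\tau))=0$.
So a twist of $C^\pm$ lies over $x_i^\pm(\tau)$.
Twists of $C^\pm$ are modules of the same kind.
By the claim there is a direct sum $C'$ of such modules for which $C'^{\pm}$ covers $x_i^\pm(\tau)$.
Set $N=C'\otimes M'$, with $t$ acting on the first factor.
Then $N^\pm=C'^\pm\otimes M'$ covers $x_i^\pm(\tau)g$.
\end{proof}

\begin{proposition}\label{prop:param}
Let $g\in G^*_{u,w}$.
There is an irreducible module over $g$, and it is unique up to left twist.
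It has upper type $u$ and lower type $w$.
\end{proposition}
\begin{proof}
The unipotent radical $N^+_*$ of $B^+$ is generated by the $x_i^+(\tau)$, and $B^+s_iyB^+=N_*^+x_i^-(1)B^+yB^+$ for $s_iy>y$.
So $g$ is obtained from an element of $H^*$ by left multiplications by elements $x_i^+(\tau)$, and by elements $x_i^-(1)$ which raise the $B^+$-double coset.
By Lemmas \ref{lem:move} and \ref{lem:Ore} some irreducible module over $g$ has upper type $u$.
By Lemma \ref{lem:unique} all of them do.
The mirror argument gives the lower type.

Let $N$ be such a module, and let $h'\in H$ be trivial on $Q^0$.
There is $\lambda\in P^+$ with $h'(\gamma)=\zeta^{(\lambda,\gamma)}$ for $\gamma\in Q$.
By \eqref{eq:comm} we have on $N$
\begin{equation}\label{eq:normal}
(\sigma^u_\lambda)^{-1}\varphi\,\sigma^u_\lambda=\zeta^{(\lambda,\mu')-(u\lambda,\lambda')}\varphi\qquad(\varphi\in A_{\lambda',\mu'}).
\end{equation}
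This scalar is $h'(\mu')$ times a character of $\lambda'$.
Hence $N\otimes\BK_{h'}$ is a left twist of $N$, and the uniqueness follows from Lemma \ref{lem:unique}.
\end{proof}

\section{Tensor products with Fock modules}
\subsection{}
Let $R$ be a $P$-graded algebra and $M$ an irreducible $R$-module.
Let $S_M$ be the group of $h\in H$ for which there is $\theta_h\in GL(M)$ with
\[
\theta_h\,r\,\theta_h^{-1}=h(\lambda)r\qquad(r\in R_\lambda).
\]
The operator $\theta_h$ is unique up to a scalar.
We define $\omega_M(h,h')\in\BK^\times$ by $\theta_h\theta_{h'}=\omega_M(h,h')\theta_{h'}\theta_h$, and set $\Gs(M)=(S_M,\omega_M)$.
The Weyl group acts on such pairs through its action on $H$.

We apply this to $A$ with the left degree, so that $S_M$ is the stabilizer of $M$ under left twists.
Twisting changes neither $\Gs(M)$ nor $\dim M$.
So for $M$ over $g$ they depend only on $H^*gH^*$.

\subsection{}
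For $i\in I$, restriction maps $A$ to the quantized coordinate algebra of $SL_2$ with parameter $\zeta_i$.
The latter is generated by the entries $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of the two-dimensional module, subject to
\begin{gather*}
ab=\zeta_iba,\quad ac=\zeta_ica,\quad bd=\zeta_idb,\quad cd=\zeta_idc,\quad bc=cb,\\
ad-\zeta_ibc=da-\zeta_i^{-1}bc=1 .
\end{gather*}
Let $\CF_i$ be the irreducible $A$-module with basis $p_0,\dots,p_{\ell_i-1}$ given by
\[
ap_m=(1-\zeta_i^{2m})p_{m-1},\quad bp_m=\zeta_i^mp_m,\quad
cp_m=-\zeta_i^{m+1}p_m,\quad dp_m=p_{m+1},
\]
where $p_{-1}=p_{\ell_i}=0$.
It is a quotient of the Fock module used in \cite{T}.

An element $\varphi\in A_{\lambda,\nu}$ acts on $\CF_i$ by zero unless $\lambda-s_i\nu=j\alpha_i$ for some $j\in\BZ$, and then it maps $p_m$ into $\BK p_{m-j}$.
So for $h\in H$ the operator $D_h:p_m\mapsto h(\alpha_i)^{-m}p_m$ satisfies
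\begin{equation}\label{eq:D}
D_h\varphi D_h^{-1}=h(\lambda)\,(s_ih)(\nu)^{-1}\varphi .
\end{equation}
If $\varphi\in Z$, then $\ell_i$ divides $j$, so that $\varphi$ acts by zero unless $\lambda=s_i\nu$.
By Lemma \ref{lem:support}, $\CF_i$ lies over a representative $\ds_i\in G^*$ of $s_i$.

Let $M$ be irreducible over $g$.
An element $z\in Z_{\lambda,\mu}$ acts on $\CF_i\otimes M$ as $z'\otimes\sum z_{(0)}(\ds_i)z_{(1)}$, where $z'\in Z_{\lambda,s_i\lambda}$ satisfies $z'(\ds_i)=1$.
This operator is invertible if $z(\ds_ig)\ne0$, and zero otherwise.
Hence all composition factors of $\CF_i\otimes M$ lie over points of $H^*\ds_igH^*$.

The next lemma is a form of Soibelman's irreducibility argument.

\begin{lemma}\label{lem:Fock}
Let $M$ have upper type $u$ and lower type $w$, with $s_iu>u$ and $s_iw>w$.
Then the image of $A$ in $\End(\CF_i\otimes M)$ is the tensor product of $\End(\CF_i)$ with the image of $A$ in $\End(M)$.
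\end{lemma}
\begin{proof}
Let $\lambda$ be large, set $m=(u\lambda,\alpha_i^\vee)$, and let $\xi\in V(\lambda)^*$ have weight $u\lambda-j\alpha_i$.
A term of $\Delta(\Phi^\lambda_\xi)$ acts by zero unless its intermediate weight lies both in $u\lambda+\BZ\alpha_i$ and in $u\lambda+Q^+$.
The only such weight of $V(\lambda)$ is $u\lambda$.
So, up to a non-zero scalar, $\Phi^\lambda_\xi$ acts as
\[
\xi(f_i^{(j)}v_{u\lambda})\,a^{m-j}c^j\otimes\sigma^u_\lambda .
\]
Taking $j=m-1,m$ and using \eqref{eq:nonzero}, we find that the image of $A$ contains $ac^{-1}\otimes1$.
By the mirror argument it contains $db^{-1}\otimes1$.
These operators shift the basis of $\CF_i$ down and up with non-zero coefficients, so they generate $\End(\CF_i)\otimes1$.
We conclude by $1\otimes\varphi=\sum(S(\varphi_{(0)})\otimes1)\Delta(\varphi_{(1)})$.
\end{proof}

\subsection{}
The operator $X$ below is the analogue, for an arbitrary type, of the ratio of matrix coefficients in \cite[Conjecture 1]{KOY}.

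\begin{lemma}\label{lem:X}
Let $M$ be irreducible over $g\in B^+uB^+$.
Assume $s_iu<u$ and $\ell_i>1$.
There is an operator $X$ on $M$ such that
\begin{equation}\label{eq:X}
\varphi f_i=\varphi X-\zeta^{-(\alpha_i,\nu)}X\varphi\qquad(\varphi\in A_{\nu,\mu})
\end{equation}
on $M$, and $\theta_hX\theta_h^{-1}=h(\alpha_i)X$ for $h\in S_M$.
If $\ds_ig\in B^+s_iuB^+$, then $X^{\ell_i}=0$.
\end{lemma}
\begin{proof}
Take a large $\lambda\in P^*$ and $\xi\in V(\lambda)^*$ of weight $u\lambda+\alpha_i$ with $\xi(e_iv_{u\lambda})=1$.
Since $M$ has upper type $u$, only $\gamma=0$ and $\gamma=\alpha_i$ contribute to \eqref{eq:comm}.
Multiply on the left by $(\sigma^u_\lambda)^{-1}$ and use \eqref{eq:normal}.
For $X_0=(\sigma^u_\lambda)^{-1}\Phi^\lambda_\xi$ we obtain
\[
\varphi X_0=\zeta^{-(\alpha_i,\nu)}X_0\varphi-(\zeta_i-\zeta_i^{-1})\zeta^{-(u\lambda,\alpha_i)}\,\varphi f_i .
\]
So a multiple $X$ of $X_0$ has the first two properties.

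Set $\lambda'=\ell_i\lambda$.
By \eqref{eq:normal} and \eqref{eq:prod}, $X^{\ell_i}$ is an invertible operator times some $\Phi^{\lambda'}_{\xi'}$ with $\xi'$ of weight $u\lambda'+\alpha_i^*$.
The action of such a coefficient depends only on the number $\xi'(e_i^{(\ell_i)}v_{u\lambda'})$, because this vector spans the corresponding weight space of $V_u(\lambda')$.
By \eqref{eq:nonzero} for $G^*$, the vector has non-zero image in $\bar V(\lambda')^\Fr$.
Hence $\Phi^{\lambda'}_{\xi'}$ acts like an element $z=\Phi_{\xi''\otimes\bar v_{\lambda'}}\in Z$, where $\xi''\in\bar V(\lambda')^*$ has weight $u\lambda'+\alpha_i^*$.
If $\ds_ig\in B^+s_iuB^+$, then $\ds_ig\bar v_{\lambda'}$ has no component of weight $s_iu\lambda'-\alpha_i^*$.
So $z(g)=0$, and $z$ acts by zero.
\end{proof}

\begin{proposition}\label{prop:reflection}
Assume $g\in G^*_{u,w}$ and $\ds_ig\in G^*_{s_iu,s_iw}$.
Let $M$ and $M'$ be irreducible modules over $g$ and $\ds_ig$ respectively.
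Then
\[
\Gs(M')=s_i\Gs(M),\qquad
\frac{(\dim M')^2}{\ell_{s_iu}\ell_{s_iw}}=\frac{(\dim M)^2}{\ell_u\ell_w}.
\]
\end{proposition}
\begin{proof}
The statement is symmetric in $g$ and $\ds_ig$, so we may assume $s_iw>w$.
By \eqref{eq:D} we have $\BK_h\otimes\CF_i\cong\CF_i\otimes\BK_{s_ih}$.
For $s_ih\in S_M$ the operator $D_h\otimes\theta_{s_ih}$ implements the left twist by $h$ on $\CF_i\otimes M$.
The $D_h$ commute with one another.

Assume $s_iu>u$.
By Lemma \ref{lem:Fock} the module $\CF_i\otimes M$ is irreducible, so it is a twist of $M'$.
If $s_ih\notin S_M$, the same lemma applied to $M\oplus(\BK_{s_ih}\otimes M)$ shows that $h\notin S_{M'}$.
Both assertions follow.

Assume $s_iu<u$.
We construct a quotient $R(M)$ of $\CF_i\otimes M$ of dimension $\dim M$, to which the operators $D_h\otimes\theta_{s_ih}$ descend.
If $\ell_i=1$ we take $\CF_i\otimes M$ itself.
Let $\ell_i>1$, and set $Y=(\zeta_i-\zeta_i^{-1})^{-1}dc^{-1}\in\End(\CF_i)$.
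On $\CF_i$ we have
\begin{equation}\label{eq:Y}
f_i\varphi=\varphi Y-\zeta^{-(\alpha_i,\nu)}Y\varphi\qquad(\varphi\in A_{\lambda,\nu}).
\end{equation}
Indeed, both sides obey the same twisted Leibniz rule, and they send $a,b,c,d$ to $b,0,d,0$.
Set $E=Y\otimes1-1\otimes X$, with $X$ as in Lemma \ref{lem:X}.
Substituting \eqref{eq:X} and \eqref{eq:Y} into the identity
$\sum f_i\varphi_{(0)}\otimes\varphi_{(1)}=\sum\varphi_{(0)}\otimes\varphi_{(1)}f_i$
we obtain
\[
\Delta(\varphi)\,E=E\sum\varphi_{(0)}\otimes\varphi_{(1)}k_i^{-1}.
\]
So $\Image E$ is a submodule.
Let $R(M)$ be the quotient by it.
Since $\CF_i\cong\BK[Y]/(Y^{\ell_i})$ and $X^{\ell_i}=0$, we have
\[
R(M)\cong M/X^{\ell_i}M=M
\]
as vector spaces.
Conjugation by $D_h\otimes\theta_{s_ih}$ multiplies both terms of $E$ by $h(\alpha_i)^{-1}$, so this operator descends to $R(M)$.

The composition factors of $R(M)$ are twists of $M'$, whence $\dim M'\leqq\dim M$.
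The mirror construction applies to $M'$ and gives the opposite inequality.
So $R(M)$ is a twist of $M'$.
It follows that $s_iS_M\subset S_{M'}$, compatibly with the forms $\omega$, and the mirror construction gives equality.
Finally, $\ell_{s_iu}\ell_{s_iw}=\ell_u\ell_w$ in this case.
\end{proof}

\section{The reduction to quantum tori}
\subsection{}
Consider the following operations on an element $g\in G^*_{u,w}$, where $\tau\in\BK^\times$.
\begin{itemize}
\item[$(+)$] $g\mapsto x_i^+(\tau)g\in G^*_{u,s_iw}$, allowed when $s_iw>w$.
\item[$(-)$] $g\mapsto x_i^-(\tau)g\in G^*_{s_iu,w}$, allowed when $s_iu>u$.
\item[$(0)$] $g\mapsto\ds_ig$, allowed when $\ds_ig\in G^*_{s_iu,s_iw}$.
\end{itemize}

\begin{lemma}\label{lem:path}
Every $g\in G^*$ is obtained from an element of $H^*$ by a finite sequence of these operations.
\end{lemma}
\begin{proof}
We use induction on $|u|+|w|$, which we may assume positive.
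Call an element \emph{reducible} if it arises by one operation from an element with smaller $|u|+|w|$.

If $s_iu<u$, then $g\in x_i^+(\tau)\ds_iB^+s_iuB^+$ for some $\tau\in\BK$.
For $\tau\ne0$ we have $x_i^+(\tau)\ds_i\in x_i^-(\tau^{-1})B^+$, and $g$ is reducible by $(-)$.
For $\tau=0$ we have $\ds_i^{-1}g\in B^+s_iuB^+$; this last relation is automatic when $s_iu>u$.
The same holds for $w$ and $B^-$.
Hence, if $g$ is not reducible, then $\ds_i^{-1}g\in G^*_{s_iu,s_iw}$ for every $i$, and $s_i$ does not shorten both $u$ and $w$.
If it shortens one of them, we may replace $g$ by $\ds_i^{-1}g$ without changing $|u|+|w|$.

Suppose that such replacements never lead to a reducible element.
Shortening $u$ repeatedly, we reach some $g'\in G^*_{1,w'}$.
Shortening $w'$ repeatedly, we find $g'\in w'B^-$.
But $B^+\cap w'B^-\ne\emptyset$ implies $w'=1$, contrary to $|w'|=|u|+|w|>0$.
\end{proof}

\subsection{}
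To follow the operations $(\pm)$ we use Clifford theory in the following form.

\begin{lemma}\label{lem:Clifford}
Let $R$ be a $P$-graded algebra, let $\chi\in H$ have finite order, and let $\gamma\in P$.
Define the graded algebra $R[t^{\pm1}]$ by $\deg t=\gamma$ and $tr=\chi(\lambda)rt$ for $r\in R_\lambda$.
Let $N$ be an irreducible $R[t^{\pm1}]$-module and $M\subset N$ an irreducible $R$-submodule.
Then $\dim N/\dim M$ and $\Gs(N)$ depend only on $\Gs(M)$, $\chi$ and $\gamma$.
\end{lemma}
\begin{proof}
Let $o$ be the order of $\chi$ modulo $S_M$.
The $R$-module $N=\sum_jt^jM$ is semisimple, and $t$ permutes its $o$ isotypic components cyclically.
The component $M\otimes V$ is irreducible under $R$ and $t^o$, and $t^o$ acts on it as $\theta_{\chi^o}$ tensored with an operator on $V$.
So $\dim V=1$ and $\dim N=o\dim M$.

An operator $\theta$ implementing $h\in H$ on $N$ maps $M$ to some $t^jM$.
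Then $h=\chi^jh_0$ with $h_0\in S_M$, and up to a scalar
\[
\theta(t^km)=h(\gamma)^k\,t^{k+j}\theta_{h_0}m\qquad(m\in M,\ k\in\BZ).
\]
Conversely, this formula defines such an operator exactly when it is consistent for $k=o$, that is, when $\omega_M(h_0,\chi^o)=h(\gamma)^o$.
This determines $S_N$.
For a second element $h'=\chi^{j'}h_0'$ of $S_N$ the formula gives
$\omega_N(h,h')=h(\gamma)^{j'}h'(\gamma)^{-j}\omega_M(h_0,h_0')$.
\end{proof}

\subsection{}
\begin{definition}\label{def:lattices}
For $g\in G^*$ let $Q_g\subset Q^*$ be the subgroup generated by the differences $\lambda-\lambda'$ such that, for some $G^*$-module $V$ and some weight $\mu$, the space $gV_\mu$ has non-zero projections to both $V_\lambda$ and $V_{\lambda'}$.
Set
\[
P_g=\{\mu\in\tfrac12P\mid(\mu,\alpha^\vee)\in\BZ\text{ for all roots $\alpha$ with $\alpha^*\in Q_g$}\}.
\]
\end{definition}

Thus $Q_g$ is the group of characters of $H^*$ which are trivial on the scheme-theoretic intersection $H^*\cap gH^*g^{-1}$.
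We have $2P_g\subset P\subset P_g$.

Fix a sequence of operations leading to $g\in G^*_{u,w}$.
We attach to it a list $(\gamma_1,\delta_1),\dots,(\gamma_k,\delta_k)$ of roots and signs.
We start with the empty list.
The operation $(\pm)$ appends $(\pm\alpha_i,\pm1)$, and the operation $(0)$ applies $s_i$ to all the roots in the list.
Let $y_\pm\in W$ be the product of the reflections $s_{\gamma_r}$ with $\delta_r=\pm1$, those with larger $r$ standing on the left.

Let $\CT$ be the $P$-graded quantum torus generated by $\BK[P]$ and $t_1^{\pm1},\dots,t_k^{\pm1}$, with $\deg e^\lambda=\lambda$, $\deg t_r=\gamma_r$ and
\[
t_re^\lambda=\zeta^{-\delta_r(\gamma_r,\lambda)}e^\lambda t_r,\qquad
t_rt_j=\zeta^{-\delta_r(\gamma_r,\gamma_j)}t_jt_r\quad(j<r).
\]
All its irreducible modules give the same pair $\Gs(\CT)=(S_\CT,\omega_\CT)$.

\begin{proposition}\label{prop:torus}
\begin{itemize}
\item[(i)] We have $uw^{-1}=y_-y_+^{-1}$ and $Q_g=\sum_r\BZ\gamma_r^*$.
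\item[(ii)] For an irreducible module $M$ over $g$ we have
\[
\Gs(M)=\Gs(\CT),\qquad
\frac{(\dim M)^2}{\ell_u\ell_w}=\frac{(\deg\CT)^2}{\ell_{\gamma_1}\cdots\ell_{\gamma_k}} .
\]
\end{itemize}
\end{proposition}
\begin{proof}
We use induction on the number of operations.
The case $g\in H^*$ is Lemma \ref{lem:unit}.
The equality $uw^{-1}=y_-y_+^{-1}$ is clearly preserved by each operation.
The operation $(0)$ applies $s_i$ to $Q_g$ and to the grading of $\CT$, so this case follows from Proposition \ref{prop:reflection}.

By mirror symmetry it remains to treat $g=x_i^-(\tau)g_0$ with $g_0\in G^*_{u_0,w}$ and $u=s_iu_0>u_0$.
Since $x_i^-(\tau)$ changes weights by multiples of $\alpha_i^*$, we have $Q_g+\BZ\alpha_i^*=Q_{g_0}+\BZ\alpha_i^*$.
For large $\lambda\in P^*$ the only component of $g_0\bar v_\lambda$ with weight in $u_0\lambda+\BZ\alpha_i^*$ is a non-zero multiple of $\bar v_{u_0\lambda}$.
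By \eqref{eq:nonzero}, $g\bar v_\lambda$ has non-zero components of weights $u_0\lambda$ and $u_0\lambda-\alpha_i^*$.
So $\alpha_i^*\in Q_g$, and (i) follows.

Let $M_0$ be irreducible over $g_0$.
By Lemmas \ref{lem:move} and \ref{lem:Ore}(ii) we may take $M=N^-$, where $N$ is an irreducible $A[t^{\pm1}]$-module whose restriction to $A$ is a sum of twists of $M_0$.
Since $\psi_i^-$ is graded, an operator implementing $h$ on $N$ also implements it on $M$.
If $h\notin S_N$, then Lemma \ref{lem:Ore}(ii), applied to the direct sum of $N$ and its twist by $h$, shows that $h\notin S_M$.
So $\Gs(M)=\Gs(N)$.
The torus $\CT$ arises from the torus $\CT_0$ of $g_0$ by an Ore extension with the same $\chi=\kappa(-\alpha_i)$ and $\gamma=-\alpha_i$.
Since $\Gs(M_0)=\Gs(\CT_0)$, Lemma \ref{lem:Clifford} gives $\Gs(N)=\Gs(\CT)$ and $\dim N/\dim M_0=\deg\CT/\deg\CT_0$.
This proves (ii).
\end{proof}

\subsection{}
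\begin{lemma}\label{lem:compute}
We have $(1-uw^{-1})P_g\subset\sum_r\BZ\gamma_r$, and
\[
S_\CT=\kappa\bigl(Q_g+(1-uw^{-1})P_g\bigr),\qquad
(\deg\CT)^2=\ell_{\gamma_1}\cdots\ell_{\gamma_k}\,|\kappa(Q_g)|\,|S_\CT| .
\]
\end{lemma}
\begin{proof}
For $(\lambda,m)\in P\times\BZ^k$ set
\[
\rho=\sum_r\delta_rm_r\gamma_r,\qquad
C_r=\Bigl(\lambda+2\sum_{j<r,\ \delta_j=\delta_r}m_j\gamma_j,\ \gamma_r^\vee\Bigr)+2m_r .
\]
Conjugation by $e^\lambda t_1^{m_1}\cdots t_k^{m_k}$ multiplies $e^\mu$ by $\zeta^{-(\rho,\mu)}$, and $t_r$ by $\zeta^{-(\rho,\gamma_r)}\zeta_{\gamma_r}^{\delta_rC_r}$.
Define a homomorphism $\Psi$ by $\Psi(\lambda,m)=(\zeta_{\gamma_r}^{C_r})_r$.
The conjugation is induced by an element of $H$ exactly when $\Psi(\lambda,m)=1$, and this element is then $\kappa(-\rho)$.
Hence
\[
S_\CT=\kappa(\rho(\Ker\Psi)),\qquad(\deg\CT)^2=|\Image\Psi|\,|S_\CT| .
\]

The $C_r$ are triangular in $m$.
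So $\Psi(0\times\BZ^k)$ is the product of the groups of $\ell_{\gamma_r}$-th roots of unity.
Raising the $r$-th coordinate to the power $\ell_{\gamma_r}$ identifies the quotient of $\Image\Psi$ by this subgroup with the image of $\lambda\mapsto(\kappa(\gamma_r^*)(\lambda))_r$.
This image has order $|\kappa(Q_g)|$, which proves the formula for the degree.

By triangularity and $2Q^*\subset Q^0$, we have $(0,m)\in\Ker\Psi$ if and only if $m_r\in\ell_{\gamma_r}\BZ$ for all $r$.
These elements contribute $\kappa(Q_g)$ to $S_\CT$.
Next let $\mu\in P_g$ and $\lambda=2\mu$.
The equations $C_r=0$ have the integral solution
\[
m_r=-\Bigl(\mu+\sum_{j<r,\ \delta_j=\delta_r}m_j\gamma_j,\ \gamma_r^\vee\Bigr).
\]
Adding $m_r\gamma_r$ to the vector in the bracket reflects it in $\gamma_r$.
So for this solution
\[
\rho=(y_+\mu-\mu)-(y_-\mu-\mu)=(1-uw^{-1})y_+\mu .
\]
The reflections $s_{\gamma_r}$ preserve $P_g$.
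This proves the first assertion, and shows that $S'=\kappa(Q_g+(1-uw^{-1})P_g)$ is exactly the contribution to $S_\CT$ of the elements of $\Ker\Psi$ with $\lambda\in2P_g$.

Let $(\lambda,m)\in\Ker\Psi$ be arbitrary.
Then $\kappa(\gamma)(\lambda)=1$ for all $\gamma\in Q_g$.
If $\ell$ is even, then $4$ divides $n$, and every $\zeta_\alpha$ has even order.
So $\kappa(\alpha^*)(\lambda)=(-1)^{(\lambda,\alpha^\vee)}$ for all roots $\alpha$, and we obtain $\lambda\in2P_g$.
If $\ell$ is odd, then $\kappa(\rho)^2\in S'$ because $2\lambda\in2P_g$, and $\kappa(\rho)^\ell\in S'$ because $\ell\rho\in Q_g$.
In both cases $\kappa(\rho)\in S'$.
\end{proof}

\section{Irreducible modules}
\subsection{}
Proposition \ref{prop:param}, Proposition \ref{prop:torus} and Lemma \ref{lem:compute} together give our main result.

\begin{theorem}\label{thm:main}
Let $\BK$ be any algebraically closed field and $\zeta\in\BK^\times$ any root of unity.
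\begin{itemize}
\item[(i)] Taking the character of $Z^0$ gives a bijection from the set of isomorphism classes of irreducible $\BK_\zeta[G]$-modules, modulo the action $M\mapsto\BK_h\otimes M$ of $H$, onto $H^*\backslash G^*/\Sigma$.
\item[(ii)] Let $M$ be an irreducible module over $g\in G^*_{u,w}$, and let $Q_g$, $P_g$ be as in Definition \ref{def:lattices}.
The stabilizer of $M$ in $H$ is
\[
S_g=\kappa\bigl(Q_g+(1-uw^{-1})P_g\bigr),
\]
and we have
\[
(\dim M)^2=\ell_u\,\ell_w\,|\kappa(Q_g)|\,|S_g| .
\]
\end{itemize}
\end{theorem}

\begin{corollary}
The dimension of the irreducible modules is constant on every double Bruhat cell if and only if $n$ is odd.
In that case
\[
(\dim M)^2=\ell_u\,\ell_w\,|\kappa((u-w)P)|\qquad(g\in G^*_{u,w}).
\]
\end{corollary}
\begin{proof}
If $n$ is odd, then $Q^*=Q^0$ and $\kappa(Q)$ has odd order.
So $Q_g$ may be omitted and $P_g$ may be replaced by $P$.
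If $n$ is even and $\alpha_i$ is short, the points $\ds_i$ and $x_i^-(1)x_i^+(1)$ of $G^*_{s_i,s_i}$ give the dimensions $\ell$ and $2\ell$.
\end{proof}

This extends \eqref{eq:DP} to bad odd orders and to positive characteristic.
The next statement takes the place, at roots of unity, of the irreducibility theorem in \cite{S}, \cite{T}.

\begin{corollary}
For a reduced expression $w=s_{i_1}\cdots s_{i_m}$ the module $\CF_{i_1}\otimes\cdots\otimes\CF_{i_m}$ is irreducible.
Its left twists are all the irreducible modules over the representatives of $w$ in $G^*$.
\end{corollary}
\begin{proof}
Its composition factors lie over representatives $g$ of $w$, which form a single double coset.
For such $g$ we have $u=w$ and $Q_g=0$, so the irreducible modules have dimension $\ell_w$.
\end{proof}

\subsection{}
\begin{example}
For $g$ in a dense open subset of $G^*$ we have $u=w=w_0$ and $Q_g=Q^*$.
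There the dimension is $2^e\prod_{\alpha>0}\ell_\alpha$, where $e$ is the number of $i\in I$ such that $\zeta_i$ has even order.
\end{example}

\begin{example}
Let $G=SL_{r+1}$ and $n=2\ell$, so that $G^*\cong SL_{r+1}$.
Join two rows of the matrix $g$ if they have non-zero entries in a common column, and let $c(g)$ be the number of connected components of the resulting graph.
Then $Q_g=\ell Q'$, where $Q'$ is a direct summand of $Q$ of rank $r+1-c(g)$.
In type $A$ the lattice $(1-uw^{-1})P$ is also a direct summand of $Q$.
By Lemma \ref{lem:compute} it therefore equals $(1-uw^{-1})P_g$ and lies in $Q'$.
We obtain
\[
\dim M=2^{\,r+1-c(g)}\,\ell^{(|u|+|w|+{\rm rank}(u-w))/2}.
\]
The generic value $2^r\ell^{r(r+1)/2}$ agrees with the degree of the algebra of quantum matrices at even order (see \cite{Ha}).
\end{example}

\section{Comments}
\subsection{}
The proof also constructs the modules.
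One starts with a one-dimensional module and follows a sequence of operations as in Lemma \ref{lem:path}.
As the proof of that lemma shows, the sequence can be chosen so that $|u|+|w|$ never decreases.
Up to twists, the operation $(\pm)$ replaces $M$ by $N^\pm$ for an irreducible $A[t^{\pm1}]$-module $N\supset M$.
The operation $(0)$ replaces $M$ by $\CF_i\otimes M$, or by the cokernel $R(M)$, or by its mirror.

\subsection{}
For good odd order in characteristic zero, Brown and Gordon \cite{BG} determined the blocks and the representation type of the finite-dimensional quotients of $A$ attached to the points of $G$.
We have treated only irreducible modules, and leave these questions open at the other roots of unity.
We also do not treat the Kac--Moody case considered in \cite{T}.
Our argument uses highest and lowest weight modules at the same time, as well as the finiteness of the root system in Lemma \ref{lem:unit}.

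\end{document}
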